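\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{The Levi problem on complex Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\blacksquare$\par\medskip}

\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hol}{\mathcal{H}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We solve the Levi problem on separable Dedekind complete complex Banach
lattices. This class contains every separable Banach function space and
includes spaces without the approximation property. We show that each
pseudoconvex open subset of such a lattice is the domain of existence of a
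regularly holomorphic function, whose radius of regular convergence is
everywhere comparable to the distance to the boundary. The main tool is a
theorem which lifts analytic discs from finite dimensional quotients of the
lattice with an absolute constant. We deduce that holomorphic and
plurisubharmonic hulls coincide on these lattices.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\bf Keywords:} Levi problem; Pseudoconvex set; Banach lattice;
Regular holomorphic function; Analytic disc; Approximation property.}
\footnotetext{{\bf MSC(2020):} Primary 46G20; 46B42; 32E40; Secondary 32T05;
32U05; 46B28.}}

\section{Introduction}

Our purpose is to identify the open subsets of a complex Banach lattice that
are the natural domains of holomorphic functions. In $\C^n$ these are the
pseudoconvex sets, by the theorem of Oka, Bremermann and Norguet, and the Levi
problem asks whether the same holds in infinite dimensions. We prove that it
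does in every separable Dedekind complete complex Banach lattice, and hence in
every separable Banach function space. The functions we construct also respect
the lattice structure. They are regularly holomorphic in the sense of Boyd,
Ryan and Snigireva, \cite{BRS}, and their radius of regular convergence at each
point is at least a fixed multiple of the distance to the boundary. This
supports the view taken in \cite{BRS} that function theory on Banach lattices
stays close to that of several complex variables.

In 1972 Gruman and Kiselman, \cite{GK}, solved the Levi problem on Banach spaces
with a Schauder basis. Noverraz, \cite{Nov}, extended their theorem to separable
spaces with the bounded approximation property, and Josefson, \cite{Jos}, found
a counterexample in a non-separable space. Later developments, such as the work
of Schottenloher, \cite{Sch}, on Riemann domains and of Lempert, \cite{Lem}, and
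Patyi, \cite{Pat}, on plurisubharmonic domination, also depend on finite rank
operators that converge to the identity. Szankowski, \cite{Sza}, showed that a
separable Dedekind complete lattice need not have the approximation property,
so such operators are not available to us. What a lattice offers in their place
is multiplication by bounded functions. This lets us correct an analytic disc
separately at each point of an underlying measure space.

In Section~2 we represent the lattice as a function space and use conditional
expectations to define finite dimensional quotients. Their unit balls may be far
from the unit ball of the lattice in norm, but we will see that, on average,
they are close to it in measure. In Section~3 we use outer functions to turn
closeness in measure into closeness in norm. The result is a lifting theorem for
analytic discs with an absolute constant, and it is the only point at which our
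solution of the Levi problem needs the order structure.

In Section~4 we apply the lifting theorem to model a given pseudoconvex set by
pseudoconvex subsets of the finite dimensional quotients. In Section~5 we pass
from one quotient to the next by Oka--Weil approximation and obtain our main
result, Theorem~\ref{main}. Section~6 contains the consequences for holomorphic
convexity and for hulls, together with examples that show the scope of the
hypotheses.

Background on holomorphic functions and the Levi problem in infinite dimensions
can be found in \cite{Din} and \cite{Muj}, and on Banach lattices in \cite{LT}.

\section{Conditional expectations on complex Banach lattices}

A complex Banach lattice is said to be \emph{Dedekind complete} if its real part
is. From here to the end of Section~5, $E$ is a non-zero separable Dedekind
complete complex Banach lattice and $B_E$ is its closed unit ball.

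Since $E$ does not contain $\ell_\infty$, its norm is order continuous
\cite[Proposition~1.a.7]{LT}, and since it is separable it has a weak unit.
Complexifying the representation in \cite[Theorem~1.b.14]{LT}, we may therefore
assume the following. There is a probability space $(S,\mu)$ such that $E$ is an
ideal in $L_1(\mu)$ and contains $L_\infty(\mu)$ as a dense subspace. We have
$\int|x|\,d\mu\le\|x\|$ for every $x\in E$, and each continuous linear
functional on $E$ is given by integration against a measurable function.

We will use order continuity in this form: for every $M>0$ there is $M'>0$ such
that
\begin{equation}\label{oc}
\|b\|^2\le \frac12+M'\int_S b\,d\mu\qquad\text{whenever } 0\le b\le M.
\end{equation}
Otherwise there would be functions $0\le b_n\le M$ with $\|b_n\|^2>1/2$ and
$\int b_n\,d\mu\to0$. A subsequence would tend to zero almost everywhere, and
hence in norm, which is impossible.

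For each member $x$ of a dense sequence in $E$, choose a positive functional of
norm at most one that takes the value $\|x\|$ at $|x|$. Approximating these
functionals from below, we obtain a countable set $\Phi$ of non-negative simple
functions such that
\begin{equation}\label{norming}
\|x\|=\sup_{\phi\in\Phi}\int_S|x|\,\phi\,d\mu\qquad\text{for every }x\in E.
\end{equation}
Now take a sequence of finite partitions of $S$ into sets of positive measure,
each refining the one before, and let $F_k$ be the space of functions that are
constant on the cells of the $k$th partition. As the simple functions are dense
in $E$, we can choose the partitions so that $\bigcup_kF_k$ is dense in $E$ and
contains $\Phi$. Let $\pi_k\colon E\to F_k$ be the conditional expectation. We
give $F_k$ the norm of $E$, and we write $Q_k$ for the same vector space with
the quotient norm
$$
\|z\|_{(k)}=\inf\{\|y\|: y\in E,\ \pi_ky=z\}.
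$$

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] For $k\le l$, the mappings $\pi_k\colon E\to Q_k$ and
$\pi_k\colon Q_l\to Q_k$ have norm at most one.
\item[(b)] If $\phi=1$ or $\phi\in\Phi\cap F_k$, then
$\int|z|\,\phi\,d\mu\le\|z\|_{(k)}\le\|z\|$ for every $z\in F_k$.
\item[(c)] For each $j$ and all sufficiently large $k$, we have
$\|\xi\|\le2\|\xi\|_{(k)}$ for every $\xi\in F_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\pi_k\pi_l=\pi_k$. If $\pi_ky=z$ then $|z|\le\pi_k|y|$,
so $\int|z|\phi\,d\mu\le\int|y|\phi\,d\mu\le\|y\|$. Together with $\pi_kz=z$,
this gives (b). By (a), (b) and (\ref{norming}), the numbers $\|\xi\|_{(k)}$,
$k\ge j$, increase to $\|\xi\|$ for each $\xi\in F_j$. Dini's theorem on the
unit sphere of $F_j$ now gives (c).
\end{proof}

If the norms of $Q_k$ and $F_k$ were uniformly equivalent, then $E$ would have
the bounded approximation property. In general, therefore, the unit ball of
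$Q_k$ is much larger than that of $F_k$. To compare them in a weaker sense we
define, for $v\in L_1(\mu)$,
$$
\psi(v)=\inf_{u\in B_E}\int_S|v-u|^{1/2}\,d\mu .
$$
Note that $\psi(0)=0$ and
$|\psi(v)-\psi(v')|\le\int|v-v'|^{1/2}\,d\mu\le(\int|v-v'|\,d\mu)^{1/2}$. The
next result is in the spirit of the work of Bukhvalov and Lozanovskii,
\cite{BL}, on convex sets that are closed in measure.

\begin{proposition}\label{average}
Let $j\in\N$ and $\eta>0$. For every sufficiently large $k$ there are
non-negative numbers $t_j,\dots,t_k$ with sum one such that
$$
\sum_{i=j}^k t_i\,\psi(\pi_iz)\le\eta
$$
for every $z\in Q_k$ with $\|z\|_{(k)}\le1$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the set of sequences $(v_i)_i$ such that $v_i\in Q_i$,
$\|v_i\|_{(i)}\le1$ and $\pi_iv_{i+1}=v_i$ for every $i$. This set is compact in
the product topology.

By Lemma~\ref{basic}(b), each $(v_i)_i\in\mathcal M$ is a martingale that is
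bounded in $L_1(\mu)$. It therefore converges almost everywhere to some
$v\in L_1(\mu)$. The functions $|v_i-v|^{1/2}$ are bounded in $L_2(\mu)$, so
their integrals tend to zero. Lemma~\ref{basic}(b) and Fatou's lemma give
$\int|v|\phi\,d\mu\le1$ for every $\phi\in\Phi$. The truncations
$v1_{\{|v|\le R\}}$ lie in $E$, and so by (\ref{norming}) they lie in $B_E$. They
converge to $v$ in $L_1(\mu)$ as $R\to\infty$. Hence $\psi(v)=0$ and
$\psi(v_i)\to0$.

Thus the continuous functions $\psi_i\colon(v_l)_l\mapsto\psi(v_i)$ on
$\mathcal M$ are bounded by one and tend to zero pointwise. By dominated
convergence they tend to zero weakly in $C(\mathcal M)$. Mazur's theorem gives a
convex combination $\sum_{i\ge j}t_i\psi_i$, with finitely many non-zero terms,
which is at most $\eta$ on $\mathcal M$. Let $k$ be such that $t_i=0$ for $i>k$.
If $y\in B_E$ then $(\pi_iy)_i\in\mathcal M$, so the required inequality holds
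for $z=\pi_ky$. These points are dense in the unit ball of $Q_k$.
\end{proof}

\section{Lifting analytic discs}

Let $\D$ be the open unit disc and let $\sigma$ be normalised Lebesgue measure
on the circle $\T$. For a complex Banach space $X$, we denote by $A(X)$ the space
of continuous functions $\overline\D\to X$ that are holomorphic on $\D$. We
identify such a function with its restriction to $\T$.

In this section we show that an analytic disc in $Q_k$ whose boundary lies near
$F_j$ can be replaced by an analytic disc in $E$, provided $k$ is large compared
with $j$. We first do this with an error that is small in mean. The device of
multiplying by an outer function to cut down an analytic function on a small set
is classical, and was used extensively by Bourgain, \cite{Bou}. We apply it
separately on each cell of a partition of $S$.

\begin{lemma}\label{mean}
For each $j$, every sufficiently large $k$ has the following property. Suppose
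that $\xi\colon\T\to F_j$ is continuous, that $g\in A(Q_k)$ and that
$\|g-\xi\|_{(k)}\le1$ on $\T$. Then there is a bounded holomorphic function $f$
on $\D$, with values in some $F_l$, whose boundary values satisfy
$$
\int_\T\|f-\xi\|^2\,d\sigma\le4.
$$
\end{lemma}

\begin{proof}
Let $1/M$ be the smallest measure of a cell of the $j$th partition, and let $M'$
be the constant in (\ref{oc}) that corresponds to the bound $2M+1$. Choose
$\eta>0$ with
$$
M'\bigl(2M\sqrt\eta+2\eta\bigr)\le\frac12 ,
$$
and let $k$ be as in Proposition~\ref{average}.

Subtracting the analytic disc $\pi_jg$ from both $g$ and $\xi$, we may assume
that $\pi_jg=0$. Then $\xi=-\pi_j(g-\xi)$, and so
$\int_S|\xi(\zeta)|\,d\mu\le1$ for each $\zeta\in\T$. Hence $|\xi|\le M$ on
$\T\times S$.

Apply Proposition~\ref{average} to $z=g(\zeta)-\xi(\zeta)$ and integrate over
$\T$. We find an index $i$, $j\le i\le k$, for which the analytic disc
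$h=\pi_ig$ satisfies $\int_\T\psi(h-\xi)\,d\sigma\le\eta$. The function $h-\xi$
is continuous and $B_E\cap\bigcup_lF_l$ is dense in $B_E$. So there are $l\ge k$
and a step function $u\colon\T\to B_E\cap F_l$ such that $e=h-\xi-u$ satisfies
$$
\int_\T\int_S|e|^{1/2}\,d\mu\,d\sigma\le2\eta .
$$

On each cell of the $l$th partition, $e$ is a bounded scalar function on $\T$.
Let $O$ be the outer function, positive at the origin, whose boundary modulus is
$1/(1+|e|)$. Then $|O|\le1$, and
$$
\int_\T|1-O|^2\,d\sigma\le2\bigl(1-O(0)\bigr)\le2\log\frac1{O(0)}
=2\int_\T\log(1+|e|)\,d\sigma\le2\int_\T|e|^{1/2}\,d\sigma .
$$
Taken together, these outer functions form a bounded holomorphic function
$O\colon\D\to F_l$. By the Cauchy--Schwarz inequality,
$\int_\T\int_S|1-O|\,d\mu\,d\sigma\le2\sqrt\eta$.

Let $f=Oh$, the product being pointwise on $S$. On $\T$ we have
$f-\xi=Ou+(O-1)\xi+Oe$. Therefore
$$
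|f-\xi|\le|u|+b,\qquad\text{where}\quad b=M|1-O|+\frac{|e|}{1+|e|}.
$$
Now $0\le b\le2M+1$ and $\int_\T\int_Sb\,d\mu\,d\sigma\le2M\sqrt\eta+2\eta$. By
(\ref{oc}) and the choice of $\eta$, we get $\int_\T\|b\|^2\,d\sigma\le1$. Since
$\|u\|\le1$, the result follows from the triangle inequality.
\end{proof}

To pass to a uniform estimate we use a theorem of Bonsall, \cite{Bon}, which
combines Nehari's theorem with Fefferman's duality theorem. It states that there
is an absolute constant $C_0$ such that, for every $\phi\in L_\infty(\T)$,
\begin{equation}\label{bonsall}
\dist_{L_\infty}(\phi,H^\infty)\le C_0\sup_\tau\,\dist_{L_2}(\phi\circ\tau,H^2),
\end{equation}
where $\tau$ runs over the automorphisms of $\D$. (The distance on the right is
the norm of the Hankel operator with symbol $\phi$ applied to the normalised
reproducing kernel at $\tau(0)$.) We set $C=2C_0+1$ for the rest of the paper.

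\begin{theorem}\label{lift}
For each $j$, every sufficiently large $k$ has the following property. Suppose
that $\xi\colon\T\to F_j$ is continuous, that $g\in A(Q_k)$ and that
$\|g-\xi\|_{(k)}\le1$ on $\T$. Then there is $f\in A(E)$ such that
$\|f-\xi\|\le C$ on $\T$.
\end{theorem}

\begin{proof}
Let $k$ be as in Lemma~\ref{mean}. By the Hahn--Banach theorem, it suffices to
show that $|\Lambda(\xi)|\le2C_0$ for every functional $\Lambda$ of norm at most
one on $C(\T;E)$ that vanishes on $A(E)$.

Let $\kappa_n$ be the Fej\'er kernel. For $p\ge1$ define $Y_p\in E'$ by
$\langle x,Y_p\rangle=\Lambda(\zeta\mapsto\bar\zeta^px)$, and let
$$
Y(\zeta)=\sum_{p=1}^n\Bigl(1-\frac p{n+1}\Bigr)\zeta^pY_p .
$$
Since $\Lambda$ vanishes on $A(E)$, we have
$\Lambda(\kappa_n*\chi)=\int_\T\langle\chi,Y\rangle\,d\sigma$ for every
$\chi\in C(\T;E)$. The left side defines a functional of norm at most one. As $Y$
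is continuous, the right side defines a functional of norm
$\int_\T\|Y\|\,d\sigma$. So this integral is at most one.

Let $\varepsilon>0$, let $\omega$ be an outer function with boundary modulus
$\|Y\|+\varepsilon$, and put $Z(\zeta)=Y(\zeta)/(\zeta\omega(\zeta))$. Then $Z$
is a bounded holomorphic function with values in a finite dimensional subspace
of $E'$, and $\|Z\|\le1$ almost everywhere on $\T$. Let
$\phi=\langle\xi,Z\rangle$.

For each automorphism $\tau$ of $\D$, Lemma~\ref{mean} applies to
$\xi\circ\tau$ and $g\circ\tau$. If $f_\tau$ is the function that it provides,
then $\langle f_\tau,Z\circ\tau\rangle$ belongs to $H^\infty$ and its distance
from $\phi\circ\tau$ in $L_2(\T)$ is at most $2$. Hence
$\dist_{L_\infty}(\phi,H^\infty)\le2C_0$ by (\ref{bonsall}). Since $\zeta\omega$
annihilates $H^\infty$, we obtain
$$
|\Lambda(\kappa_n*\xi)|=\Bigl|\int_\T\phi\,\zeta\omega\,d\sigma\Bigr|
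\le2C_0(1+\varepsilon).
$$
Now let $\varepsilon\to0$ and $n\to\infty$.
\end{proof}

We shall call a pair $(j,k)$ with $j\le k$ \emph{admissible} if it satisfies the
conclusions of both Lemma~\ref{basic}(c) and Theorem~\ref{lift}. For each $j$,
the pair $(j,k)$ is admissible for all sufficiently large $k$.

\section{Pseudoconvex sets in the finite dimensional quotients}

For an open set $U\ne E$ and any $x\in E$, let $d_U(x)=\dist(x,E\setminus U)$.
Recall that $U$ is \emph{pseudoconvex} if $-\log d_U$ is plurisubharmonic on
$U$. An equivalent condition is that every finite dimensional section of $U$ is
pseudoconvex \cite[Section~37]{Muj}. The whole space is also considered to be
pseudoconvex.

In this section we fix a pseudoconvex open set $U\ne E$ and an admissible pair
$(j,k)$. We will thicken $U\cap F_j$ to a pseudoconvex open subset of $Q_k$. It is
essential that the width of this set is comparable to $d_U$, with constants that
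do not depend on $j$ or $k$.

For $z\in Q_k$ define
$$
\rho(z)=\inf_{\xi\in F_j}\|z-\xi\|_{(k)},\qquad
\delta(z)=\sup_{\xi\in F_j}\bigl(d_U(\xi)-2\|z-\xi\|_{(k)}\bigr).
$$
By admissibility, $d_U$ is $2$-Lipschitz on $F_j$ for the norm of $Q_k$. Hence
$\delta$ is a $2$-Lipschitz extension of $d_U|_{F_j}$ to $Q_k$, and in particular
\begin{equation}\label{lip}
|\delta(z)-d_U(\xi)|\le2\|z-\xi\|_{(k)}\qquad\text{for all }z\in Q_k,\ \xi\in F_j.
\end{equation}
Let
$$
c=\frac1{32(5C+2)},\qquad T=\{z\in Q_k:\rho(z)<4c\,\delta(z)\}.
$$
Our next lemma shows that $-\log\delta$ satisfies the sub-mean value inequality
on $T$ up to a bounded error. We do not know in advance that the disc provided
by Theorem~\ref{lift} stays inside $U$. As in the classical continuity
principle, we deal with this by letting the disc grow from a point.

\begin{lemma}\label{submean}
Let $g$ be a holomorphic mapping from a neighbourhood of $\overline\D$ into
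$Q_k$ such that $g(\overline\D)\subset T$. Then
$$
\exp\int_\T\log\delta(g)\,d\sigma\le\frac43\,\delta(g(0)).
$$
\end{lemma}

\begin{proof}
Let $W$ be an outer function with $|W|=\delta(g)$ on $\T$. Since $\log\delta(g)$
is Lipschitz on $\T$, both $W$ and $1/W$ belong to $A(\C)$. Put
$$
\beta(g)=\max_{\overline\D}\frac{|W|}{\delta(g)} .
$$
It suffices to prove that $\beta(g)\le4/3$. We first show that this holds
whenever $\beta(g)\le4$.

On $\T$ we have $\rho(g)<4c|W|$. Using a partition of unity, choose a continuous
$\xi\colon\T\to F_j$ with $\|g-\xi\|_{(k)}\le4c|W|$. Apply Theorem~\ref{lift} to
$g/(4cW)$ and $\xi/(4cW)$ and multiply the result by $4cW$. We obtain
$f\in A(E)$ with $\|f-\xi\|\le4cC|W|$ on $\T$. Therefore
$$
\dist(f,F_j)\le4cC|W|\qquad\text{and}\qquad\|\pi_kf-g\|_{(k)}\le4c(C+1)|W|
$$
on $\T$. The maximum principle, applied to $f/W$ in $E/F_j$ and to
$(\pi_kf-g)/W$ in $Q_k$, shows that both inequalities hold on $\overline\D$.

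At a given point of $\overline\D$, choose $\xi'\in F_j$ with
$\|f-\xi'\|\le4cC|W|$. Then $\|g-\xi'\|_{(k)}\le4c(2C+1)|W|$. Comparing both
$d_U(f)$ and $\delta(g)$ with $d_U(\xi')$ and using (\ref{lip}), we get
\begin{equation}\label{compare}
|d_U(f)-\delta(g)|\le4cC|W|+8c(2C+1)|W|=\frac18|W|\qquad\text{on }\overline\D .
\end{equation}

Suppose that $\beta(g)\le4$. Then $d_U(f)\ge|W|/8>0$ on $\overline\D$, and so
$f(\overline\D)\subset U$. As $U$ is pseudoconvex, $\log|W|-\log d_U(f)$ is
subharmonic on $\D$ and continuous on $\overline\D$. By (\ref{compare}) we have
$d_U(f)\ge\frac78|W|$ on $\T$, and hence on $\overline\D$. A second use of
(\ref{compare}) gives $\delta(g)\ge\frac34|W|$ on $\overline\D$, that is,
$\beta(g)\le4/3$.

Finally, let $g_s(\zeta)=g(s\zeta)$ for $0\le s\le1$. The logarithm of the
modulus of the outer function associated with $g_s$ is the Poisson integral of
$\log\delta(g_s)$, so $\beta(g_s)$ is continuous in $s$. It equals $1$ at $s=0$
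and we have just seen that it takes no value in $(4/3,4]$. Hence
$\beta(g)\le4/3$.
\end{proof}

We now use Poletsky's theorem, \cite{Pol}, proved independently by Bu and
Schachermayer, \cite{BS}. If $\varphi$ is continuous on an open subset $T$ of
$\C^N$, this states that
\begin{equation}\label{envelope}
v(z)=\inf_g\int_\T\varphi(g)\,d\sigma
\end{equation}
is plurisubharmonic on $T$. Here $g$ runs over the mappings, holomorphic near
$\overline\D$, with $g(\overline\D)\subset T$ and $g(0)=z$.

\begin{proposition}\label{tube}
There are a pseudoconvex open set $V\subset Q_k$ and a plurisubharmonic function
$v$ on $V$ such that
$$
\{\rho<2c\,\delta\}\subset V\qquad\text{and}\qquad
\delta\le e^{-v}\le\frac43\,\delta\quad\text{on }V.
$$
\end{proposition}

\begin{proof}
Define $v$ on $T$ by (\ref{envelope}) with $\varphi=-\log\delta$. Constant discs
give $\delta\le e^{-v}$ and Lemma~\ref{submean} gives $e^{-v}\le\frac43\delta$.
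Since $\rho$ is a seminorm, $\rho e^v=\exp(\log\rho+v)$ is plurisubharmonic. Let
$$
V=\{z\in T:\rho(z)e^{v(z)}<2c\}.
$$
This is an open set, and $\{\rho<2c\delta\}\subset V\subset\{\rho<3c\delta\}$.

For $R>0$ let $V(R)=\{z\in V:v(z)<R\}$. On $V(R)$ we have
$\delta\ge\frac34e^{-R}$ and $\rho<3c\delta$, so the closure of $V(R)$ lies in
$T$. The intersection of $V(R)$ with an open ball in $T$ is the part of that ball
where the plurisubharmonic function $\max(\rho e^v-2c,\,v-R)$ is negative. Thus
$V(R)$ is locally pseudoconvex, and hence pseudoconvex
\cite[Theorem~2.6.10]{Hor}. So is $V$, the increasing union of the sets $V(R)$.
\end{proof}

\section{Regular holomorphic functions with a given domain of existence}

We write $\Hol(U)$ for the space of holomorphic functions on an open set $U$. An
\emph{extension} of $f\in\Hol(U)$ \emph{across the boundary} is a holomorphic
function on a connected open set $U'\not\subset U$ which agrees with $f$ on some
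non-empty open subset of $U\cap U'$. If there is no such extension then $U$ is
the \emph{domain of existence} of $f$.

We recall some terminology from \cite{BRS}. An $m$-homogeneous polynomial on $E$
is \emph{positive} if its symmetric $m$-linear form is non-negative on positive
vectors, and \emph{regular} if it is a linear combination of positive
polynomials. The regular $m$-homogeneous polynomials form a complex Banach
lattice with the norm $\|P\|_r=\|\,|P|\,\|$. This norm dominates the supremum
norm and agrees with it on positive polynomials. Let $f\in\Hol(U)$ have Taylor
series $\sum_mP_m$ at $x$. Its \emph{radius of convergence} and, when every $P_m$
is regular, its \emph{radius of regular convergence} are
$$
r(f,x)=\Bigl(\limsup_m\|P_m\|^{1/m}\Bigr)^{-1},\qquad
|r|(f,x)=\Bigl(\limsup_m\|P_m\|_r^{1/m}\Bigr)^{-1}.
$$
The function $f$ is \emph{regularly holomorphic} if, at every $x\in U$, its
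Taylor polynomials are regular and $|r|(f,x)>0$.

To keep control of regular norms we need the following estimate. It is a lattice
form of the fact that the two radii agree in finite dimensions
\cite[Section~5]{BRS}.

\begin{lemma}\label{regular}
Let $N=\dim F_k$ and let $P$ be an $m$-homogeneous polynomial on $E$ such that
$P=P\circ\pi_k$. Then $P$ is regular and $\|P\|_r\le(m+1)^N\|P\|$.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_N$ be the cells of the $k$th partition and let
$\ell_i(y)=\int_{S_i}y\,d\mu$. Then $P=\sum_{|\alpha|=m}c_\alpha\ell^\alpha$,
where each $\ell^\alpha=\ell_1^{\alpha_1}\cdots\ell_N^{\alpha_N}$ is a positive
polynomial. Multiplying $y$ by a unimodular constant on each cell does not change
its norm. So Cauchy's estimates on $\T^N$ give
$|c_\alpha\ell^\alpha(y)|\le\|P\|$ for $y\in B_E$. Hence
$\|c_\alpha\ell^\alpha\|_r=\|c_\alpha\ell^\alpha\|\le\|P\|$, and there are at most
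$(m+1)^N$ terms.
\end{proof}

We also need three facts about a compact subset $K$ of a pseudoconvex open set
$V\subset\C^N$ and its hull
$$
L=\{z\in V:|h(z)|\le\sup\nolimits_K|h|\text{ for all }h\in\Hol(V)\}.
$$
The set $L$ is compact. Every plurisubharmonic function on $V$ has the same
supremum on $L$ as on $K$. Every function holomorphic near $L$ is a uniform limit
on $L$ of functions in $\Hol(V)$. For these see
\cite[Theorems~4.3.2 and~4.3.4]{Hor}.

The induction in the proof of our main theorem is modelled on that of Gruman and
Kiselman, \cite{GK}. The sets of Proposition~\ref{tube} take the place of their
finite dimensional sections.

\begin{theorem}\label{main}
There is an absolute constant $\gamma>0$ with the following property. Let $E$ be
a separable Dedekind complete complex Banach lattice and let $U\ne E$ be a
non-empty pseudoconvex open subset of $E$. Then $U$ is the domain of existence of
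a regularly holomorphic function $f\colon U\to\C$ such that
$$
\gamma\,d_U(x)\le|r|(f,x)\le r(f,x)\le d_U(x)
$$
for every $x\in U$.
\end{theorem}

\begin{proof}
Let $(a_n)_{n\ge1}$ be a sequence in which each point of a countable dense subset
of $U$ appears infinitely often. We will choose admissible pairs $(j_n,k_n)$,
points $x_n\in U\cap F_{j_n}$ and functions $f_n\in\Hol(V_n)$. Here $\rho_n$,
$\delta_n$, $V_n$ and $v_n$ denote the objects that Section~4 associates with $U$
and $(j_n,k_n)$. To begin, take any admissible pair $(j_0,k_0)$ for which
$U\cap F_{j_0}$ contains a point $x_0$, and let $f_0=0$.

Suppose that the choices have been made up to stage $n-1$. Take $R_n\ge n$ such
that $\|x_i\|\le R_n$ and $d_U(x_i)\ge1/R_n$ for all $i<n$. The open ball with
centre $a_n$ and radius $d_U(a_n)$ lies in $U$, and $d_U$ takes arbitrarily small
values on it. So there is a point $x_n\in\bigcup_jF_j$ with
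$$
\|x_n-a_n\|<d_U(a_n)\qquad\text{and}\qquad0<d_U(x_n)<\frac1{2R_n}.
$$
Choose an admissible pair $(j_n,k_n)$ with $j_n>k_{n-1}$ and $x_n\in F_{j_n}$.
Let $\rho_n'(z)$ be the distance in $Q_{k_n}$ from $z$ to the smaller space
$F_{j_{n-1}}$, and define
$$
K_n=\Bigl\{z\in Q_{k_n}:\|z\|_{(k_n)}\le R_n,\ \ \delta_n(z)\ge\frac1{R_n},\ \
\rho_n'(z)\le c\,\delta_n(z)\Bigr\}.
$$
Since $\rho_n\le\rho_n'$, this is a compact subset of $V_n$, and it contains
$x_0,\dots,x_{n-1}$. Let $L_n$ be its hull in $V_n$. The plurisubharmonic
functions $e^{v_n}$ and $\rho_n'e^{v_n}$ are bounded on $K_n$ by $R_n$ and $c$
respectively. The same bounds hold on $L_n$, and so
\begin{equation}\label{hull}
\delta_n\ge\frac3{4R_n}\qquad\text{and}\qquad
\rho_n'\le\frac43\,c\,\delta_n\qquad\text{on }L_n .
\end{equation}
As $\rho_n(x_n)=0$ and $\delta_n(x_n)=d_U(x_n)$, it follows that
$x_n\in V_n\setminus L_n$.

We claim that $\pi_{k_{n-1}}(L_n)\subset V_{n-1}$. Let $z\in L_n$ and put
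$z'=\pi_{k_{n-1}}z$. By (\ref{hull}) and Lemma~\ref{basic}(a), there is
$\xi\in F_{j_{n-1}}$ with
$$
\|z'-\xi\|_{(k_{n-1})}\le\|z-\xi\|_{(k_n)}\le\frac43\,c\,\delta_n(z).
$$
Applying (\ref{lip}) to both admissible pairs, and noting that $c<1/16$, we get
$$
\delta_{n-1}(z')\ge\Bigl(1-\frac{16}3c\Bigr)\delta_n(z)>\frac23\,\delta_n(z).
$$
Thus $\rho_{n-1}(z')\le\frac43c\,\delta_n(z)<2c\,\delta_{n-1}(z')$, which proves
the claim.

Let $N_n=\dim F_{k_n}$ and choose $\varepsilon_n>0$ so that
\begin{equation}\label{eps}
\varepsilon_n(m+1)^{N_n}\le2^{m-n}\qquad\text{for all }m\ge0.
\end{equation}
By the claim, $f_{n-1}\circ\pi_{k_{n-1}}$ is holomorphic near $L_n$. It can
therefore be approximated on $L_n$, to within $\varepsilon_n/2$, by a function in
$\Hol(V_n)$. Since $x_n\notin L_n$, there is also $h\in\Hol(V_n)$ with
$|h(x_n)|>1>\sup_{L_n}|h|$. Adding a high power of $h$ to the approximating
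function, we obtain $f_n\in\Hol(V_n)$ such that
\begin{equation}\label{step}
|f_n-f_{n-1}\circ\pi_{k_{n-1}}|\le\varepsilon_n\ \text{ on }L_n
\qquad\text{and}\qquad|f_n(x_n)|\ge n .
\end{equation}
This completes the induction.

Next we show that the functions $g_n=f_n\circ\pi_{k_n}$ converge on $U$. Fix
$x\in U$, let $t=c\,d_U(x)/4$ and let $B$ be the open ball with centre $x$ and
radius $t$. For all large $n$ there is $\xi\in F_{j_{n-1}}$ with
$\|x-\xi\|\le t$. If $y\in B$ and $z=\pi_{k_n}y$, then
$\|z-\xi\|_{(k_n)}\le2t$. By (\ref{lip}),
$$
\delta_n(z)\ge d_U(x)-5t\ge\frac12\,d_U(x),\qquad\text{and so}\qquad
\rho_n'(z)\le2t\le c\,\delta_n(z).
$$
Since $R_n\to\infty$, there is $n_0$ such that $\pi_{k_n}(B)\subset K_n$ for all
$n\ge n_0$. For these $n$ the function $g_n$ is bounded and holomorphic on $B$.
For $n>n_0$, (\ref{step}) gives $|g_n-g_{n-1}|\le\varepsilon_n\le2^{-n}$ on $B$.
Hence $f=\lim_ng_n$ exists locally uniformly on $U$ and is holomorphic.

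On $B$ we have $f=g_{n_0}+\sum_{n>n_0}(g_n-g_{n-1})$, and the term with index $n$
depends only on $\pi_{k_n}y$. By Cauchy's estimates, Lemma~\ref{regular} and
(\ref{eps}), the $m$th Taylor polynomial of $g_n-g_{n-1}$ at $x$ is regular, with
regular norm at most $2^{-n}(2/t)^m$. In the same way, that of $g_{n_0}$ has
regular norm at most $\varepsilon_{n_0}^{-1}(2/t)^m\sup_B|g_{n_0}|$. The space of
regular polynomials is complete. So the $m$th Taylor polynomial of $f$ at $x$ is
regular, and its regular norm is at most a constant multiple of $(2/t)^m$, the
constant being independent of $m$. Therefore $f$ is regularly holomorphic and
$$
|r|(f,x)\ge\frac t2=\gamma\,d_U(x),\qquad\text{where }\gamma=\frac c8 .
$$

It remains to show that $f$ has no extension across the boundary. For $n>i\ge1$
we have $x_i\in K_n$ and $\pi_{k_{n-1}}x_i=\pi_{k_n}x_i=x_i$. So (\ref{step})
gives $|f(x_i)|\ge i-1$. It follows that, for every $n$, the function $f$ is
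unbounded on the open ball with centre $a_n$ and radius $d_U(a_n)$.

Suppose that $\tilde f\in\Hol(U')$ is an extension of $f$ across the boundary. By
the identity theorem, $\tilde f=f$ on some component $G$ of $U\cap U'$. Since $U'$
is connected and is not contained in $U$, there is a point
$b\in U'\cap\partial G$, and $b\notin U$. Choose $s>0$ so that the open ball with
centre $b$ and radius $2s$ lies in $U'$ and $\tilde f$ is bounded on it. Take
$a_n\in G$ with $\|a_n-b\|<s$. Then $d_U(a_n)<s$. The open ball with centre $a_n$
and radius $d_U(a_n)$ is therefore contained in the previous ball and in $U$, and
hence in $G$. So $f$ is bounded on it, which is a contradiction.

Thus $U$ is the domain of existence of $f$. In particular, no Taylor series of
$f$ defines an extension across the boundary, and so $r(f,x)\le d_U(x)$. The
inequality $|r|(f,x)\le r(f,x)$ is always true.
\end{proof}

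The estimate in Theorem~\ref{main} is of interest even when $E$ has a basis. On
$\ell_p$, $1<p<\infty$, the ratio $|r|(f,x)/r(f,x)$ can be arbitrarily small
\cite[Section~6]{BRS}. The theorem shows that, whatever the domain, we can choose
$f$ so that this ratio is at least $\gamma$ at every point.

\section{Holomorphic convexity and hulls}

An open set $U$ is a \emph{domain of holomorphy} if there are no open sets $U'$
and $G$, with $U'$ connected, $U'\not\subset U$ and
$\emptyset\ne G\subset U\cap U'$, such that every $f\in\Hol(U)$ agrees on $G$ with
a function in $\Hol(U')$. It is \emph{holomorphically convex} if the hull
$$
\widehat K=\{x\in U:|f(x)|\le\sup\nolimits_K|f|\text{ for all }f\in\Hol(U)\}
$$
of every compact set $K\subset U$ is compact. In any complex Banach space, a
domain of existence is a domain of holomorphy, a domain of holomorphy is
holomorphically convex, and a holomorphically convex open set is pseudoconvex
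\cite[Sections~11 and~37]{Muj}. Theorem~\ref{main} closes this circle of
implications, the case of the whole space being trivial.

\begin{theorem}\label{equiv}
Let $U$ be a non-empty open subset of a separable Dedekind complete complex
Banach lattice. The following are equivalent:
\begin{enumerate}
\item[(a)] $U$ is the domain of existence of a regularly holomorphic function.
\item[(b)] $U$ is the domain of existence of a holomorphic function.
\item[(c)] $U$ is a domain of holomorphy.
\item[(d)] $U$ is holomorphically convex.
\item[(e)] $U$ is pseudoconvex.
\end{enumerate}
\end{theorem}

Our class of lattices is preserved by adding one dimension. So the classical
argument with Hartogs domains can be used to identify the holomorphic hull with
the plurisubharmonic hull.

\begin{theorem}\label{hulls}
Let $U$ be a pseudoconvex open subset of a separable Dedekind complete complex
Banach lattice $E$, and let $K\subset U$ be compact. A point $a\in U$ belongs to
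$\widehat K$ if and only if $\varphi(a)\le\sup_K\varphi$ for every
plurisubharmonic function $\varphi$ on $U$.
\end{theorem}

\begin{proof}
The condition is sufficient because $|f|$ is plurisubharmonic for each
$f\in\Hol(U)$. Conversely, suppose that $a\in\widehat K$ and that the condition
fails for some $\varphi$. Adding a constant, we may assume that
$\varphi(a)>0>\sup_K\varphi$. The set
$$
\Omega=\{(x,w)\in U\times\C:|w|\,e^{\varphi(x)}<1\}
$$
is open in the lattice $E\oplus\C$. It is pseudoconvex, since its finite
dimensional sections are, and it contains the compact set
$L=K\times\overline\D$.

Each $h\in\Hol(\Omega)$ has an expansion $h(x,w)=\sum_ph_p(x)w^p$ with
$h_p\in\Hol(U)$. By Cauchy's estimates,
$|h_p(a)|\le\sup_K|h_p|\le\sup_L|h|$. Hence
$$
|h(a,w)|\le\frac{\sup_L|h|}{1-|w|}\qquad\text{for }|w|<e^{-\varphi(a)}.
$$
Applying this to the powers of $h$, we see that all these points $(a,w)$ lie in
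the hull of $L$ in $\Omega$. They accumulate at $(a,e^{-\varphi(a)})$, which is
not in $\Omega$. So $\Omega$ is not holomorphically convex, contrary to
Theorem~\ref{equiv}.
\end{proof}

The Taylor series of an entire function converges uniformly on compact sets.
Taking $U=E$, we conclude that the polynomial hull of a compact subset of $E$ is
equal to its plurisubharmonic hull.

\begin{example}
Every separable Banach function space over a $\sigma$-finite measure is Dedekind
complete, being an ideal in the space of measurable functions. So is every
Banach lattice with order continuous norm. In particular, our results apply to
the complexifications of the closed sublattices of $\ell_p(L_q[0,1])$,
$1\le q<p<\infty$, constructed by Szankowski, \cite{Sza}; see also
\cite[Section~1.g]{LT}. These lattices do not have the approximation property,
and so they are not covered by the theorems of Gruman--Kiselman and Noverraz.
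\end{example}

\begin{example}
Let $\Gamma$ be an uncountable set. The lattice $c_0(\Gamma)$ is Dedekind
complete and has order continuous norm. Josefson, \cite{Jos}, showed that it
contains a pseudoconvex domain which is not a domain of holomorphy. Thus
separability cannot be omitted from Theorems~\ref{main} and~\ref{equiv}.
\end{example}

Dedekind completeness was used only in Section~2, to obtain order continuity and
the representation of $E$ as a function space. Our method leaves open the Levi
problem for separable Banach lattices that are not Dedekind complete and do not
have the bounded approximation property.

\end{document}
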